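# Attracting networks of switching cyclops states in Kuramoto networks of any odd size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclops state consists of two equal coherent clusters and a solitary oscillator. Bolotov *et al.* [arXiv:2312.09831] derived linear stability conditions for such states in Kuramoto networks with inertia and two coupling harmonics. They observed numerically that a transversal instability can lead to repeated reshuffling of the clusters. We prove that these switching cyclops states exist and are attracting for every odd network size $N\ge5$ when the second harmonic is weak. They occupy a window of the second phase lag that we find in closed form and that always contains $[\pi/4,\pi/3]$. In this window, a network of invariant spheres glued at the cyclops states is asymptotically stable. Almost every solution in its basin visits $N$ cyclops states in a fixed cyclic order, with residence times that grow at least geometrically. Both edges of the window are sharp, and perpetual switching survives small frequency detuning.

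## I. Introduction

Repulsively coupled phase oscillators of Kuramoto type [1] tend to settle into generalized splay states, in which the mean field vanishes [2]. Higher coupling harmonics select particular patterns from this continuum. In networks of odd size, Munyayev *et al.* [3] found that the selected pattern is often a cyclops state.

Bolotov *et al.* [4] obtained conditions for the internal and transversal stability of stationary cyclops states. Their simulations showed that a loss of transversal stability can produce a *switching* cyclops state: one cluster releases an oscillator and absorbs the former solitary one, and the process repeats. Later studies treated the stabilizing role of heterogeneity [5] and the numerical continuation of breathing and rotobreathing states [6]. In these studies, switching is a numerical observation. Linear analysis cannot tell where a trajectory goes after a cluster breaks.

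Related dynamics are known in networks without inertia. Slow switching between two-cluster states goes back to Refs. [7,8]. Heteroclinic networks of $(2,1,2)$ states of five oscillators were studied in Refs. [9,10]. The work closest to ours is that of Ashwin, Orosz, and Borresen [11], who showed that for $N=2m+1$ there can be open parameter regions with heteroclinic networks structured as odd graphs. The heteroclinic interpretation of switching is due to these authors. Connections between three-cluster states are hard to establish analytically (see the discussion in Ref. [12]). We know of no earlier proof that such a network attracts in the two-harmonic model for all odd $N$.

This paper gives such a proof, with or without inertia. The key observation is that a weak second harmonic drives a gradient flow with an explicit *multivalued* potential. The potential is single-valued as long as one large cluster stays intact. This controls the entire multidimensional unstable manifold of a cyclops state. Such control is necessary, because for $N\ge7$ the one-dimensional cycle of direct connections attracts no slow trajectory with distinct phases.

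Section II introduces the model, and Sec. III derives its slow dynamics. Section IV classifies the relevant cluster states. Section V proves the stability of the network. Section VI contains the main result, Statement 4, and Sec. VII treats detuning. Section VIII concludes, and Appendix A proves two estimates.

## II. The model and problem statement

We consider the network of Ref. [4] with $N=2m+1\ge5$ oscillators:

$$
\mu\ddot\theta_k+\dot\theta_k=\omega+\frac1N\sum_{n=1}^N\Big\{\sin(\theta_n-\theta_k-\alpha_1)+\varepsilon\sin[2(\theta_n-\theta_k)-\alpha_2]\Big\}. \tag{1}
$$

Here $\mu\ge0$ is the inertia and $\varepsilon>0$ is the strength of the second harmonic. A rotating frame makes $\omega=0$. We identify states that differ by a common phase shift, so phase-locked solutions become equilibria. The order parameters are $R_q=N^{-1}\sum_ke^{iq\theta_k}$, and we write $R_2=re^{i\psi}$ and $\alpha=\alpha_2$.

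A *stationary cyclops state* is an equilibrium with cluster sizes $(m,1,m)$. A *switching cyclops state* is a solution that passes infinitely often between small neighborhoods of different stationary cyclops states.

Throughout, we assume

$$
\cos\alpha_1<0,\qquad \mu\Big[\sin^2\alpha_1-\Big(1-\frac4N\Big)^2\Big]<-2\cos\alpha_1. \tag{2}
$$

For any inertia and any repulsive lag $\alpha_1$, this holds for all large $N$. For $\mu=1$, $\alpha_1=2$, it holds for every $N$. Reversing the signs of all phases and both lags preserves (1) and (2), so we take $\alpha\ge0$ in the proofs.

The switching window is $\alpha_-<|\alpha_2|<\alpha_+$, where

$$
\tan\alpha_-=\sqrt{\frac{N-2}{N}},\qquad
\tan\alpha_+=\frac{N-3}{N-7}\sqrt{\frac{3(N-4)}{N}}\quad(N\ge9), \tag{3}
$$

and $\alpha_+=\pi/2$ for $N=5,7$. The window contains $[\pi/4,\pi/3]$ and tends to this interval as $N\to\infty$. Below, "small $\varepsilon$" means $\varepsilon<\varepsilon_0(N,\mu,\alpha_1,\alpha_2)$.

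## III. Slow dynamics near generalized splay states

The right-hand side of (1) is $F^{(1)}+\varepsilon F^{(2)}$, where $F^{(q)}_k=\operatorname{Im}(R_qe^{-iq\theta_k-i\alpha_q})$. Let $M=\{R_1=0\}$.

Since $N$ is odd, a point of $M$ has at least three distinct phases. Hence $r<1$, and the vectors $(\cos\theta_k)$ and $(\sin\theta_k)$ span a plane $E$. It follows that $M$ is a compact manifold with tangent space $E^\perp$. Let $\Pi$ be the orthogonal projection onto $E^\perp$.

At $\varepsilon=0$, $M$ consists of equilibria. The Jacobian $J$ of $F^{(1)}$ vanishes on $E^\perp$ and maps into $E$. On vectors $\operatorname{Im}(\zeta e^{-i\theta_k-i\alpha_1})\in E$, it acts as

$$
\zeta\mapsto\tfrac12\big(e^{-i\alpha_1}\zeta-e^{i\alpha_1}R_2\bar\zeta\big).
$$

This map has trace $\cos\alpha_1$ and determinant $(1-r^2)/4$. Let $\Lambda$ denote its eigenvalues. The eigenvalues of (1) normal to $M$ are the roots of $\mu\lambda^2+\lambda=\Lambda$ and, for $\mu>0$, the number $-1/\mu$. They have negative real parts when $\operatorname{Re}\Lambda+\mu(\operatorname{Im}\Lambda)^2<0$ [4]. For $\cos\alpha_1<0$, this reads

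$$
\mu(\sin^2\alpha_1-r^2)<-2\cos\alpha_1
$$

(cf. Refs. [2,3]). By (2), it holds for $r\ge r_0$ with some $r_0\in(0,1-4/N)$.

We will only need the region $r>1-4/N$. Outside it, we replace $\alpha_1$ by a smooth function of $r$ that moves monotonically to the nearest odd multiple of $\pi$ as $r$ decreases to $r_0$. All of $M$ is then normally attracting.

We now apply Fenichel's theorem [13,14]. A compact normally attracting manifold of equilibria persists under small smooth perturbations as a unique nearby invariant manifold $M_\varepsilon$, of any prescribed finite smoothness jointly in the parameters. Every nearby trajectory converges to the trajectory of a base point on $M_\varepsilon$, and the base-point map is a $C^1$ submersion.

By uniqueness, $M_\varepsilon$ is invariant under permutations. We identify it with $M$ by an equivariant tubular projection, which preserves cluster partitions.

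The linear map $(\delta\theta,\delta\dot\theta)\mapsto\Pi(\delta\theta+\mu\,\delta\dot\theta)$ is the identity on $E^\perp\times\{0\}$. It annihilates the range of the linearization because $\Pi J=0$. Applying it to the perturbation gives the leading slow field $\varepsilon\Pi F^{(2)}$.

Subtracting the mean $-r^2\sin\alpha$ of $F^{(2)}$ and using the slow time $\tau=\varepsilon t$, we obtain the limit field $X_0$:

$$
\frac{d\theta_k}{d\tau}=f(\theta_k),\qquad
f(\varphi)=-r\sin(2\varphi-\psi+\alpha)+r^2\sin\alpha+A\cos\varphi+B\sin\varphi. \tag{4}
$$

Here $A$ and $B$ are smooth symmetric functions of the phases that keep $R_1=0$.

Direct differentiation gives $\partial_{\theta_k}\operatorname{Re}(e^{i\alpha}\ln R_2)=2F^{(2)}_k/(Nr^2)$. We therefore introduce the shift-invariant multivalued function

$$
L=\cos\alpha\,\ln r-\sin\alpha\Big(\psi-\frac2N\sum_k\theta_k\Big). \tag{5}
$$

Its gradient along $M$ is $2X_0/(Nr^2)$, which proves the following.

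**Statement 1.** [Slow gradient dynamics]. *For small $\varepsilon$, the dynamics of (1) near $M\cap\{r>1-4/N\}$ reduce to a permutation-equivariant field $X_\varepsilon$ on $M$, and $X_\varepsilon\to X_0$ in $C^2$. The field $X_0$ does not depend on $\mu$ or $\alpha_1$, and along its trajectories*

$$
\frac{dL}{d\tau}=\frac{2|X_0|^2}{Nr^2}. \tag{6}
$$

Thus $dL$ is a Lyapunov one-form in the sense of Ref. [15].

## IV. Possible cluster states and their stability

For a set $D$ of $m$ oscillators, let $S_D\subset M$ be the invariant set on which they share one phase. Our network is

$$
\Sigma=\bigcup_{|D|=m}S_D .
$$

By the triangle inequality, no cluster on $M$ has more than $m$ members. Two different sets $S_D$ and $S_{D'}$ therefore meet only if $D\cap D'=\emptyset$, and then only at cyclops states. This is the odd-graph pattern of Ref. [11].

Place $D$ at phase $\pi$ and put $\delta_k=1-\cos\theta_k$ for the other $m+1$ oscillators. The condition $R_1=0$ becomes

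$$
\sum_{k\notin D}\delta_k=1,\qquad \sum_{k\notin D}\sin\theta_k=0. \tag{7}
$$

It forces $|\theta_k|<\pi/2$. In the coordinates $\sin\theta_k$, the set $S_D$ is the boundary of a convex body, so it is a sphere of dimension $m-1$. From (7),

$$
NR_2=N-4+2\sum_{k\notin D}\delta_k^2-2i\sum_{k\notin D}\delta_k\sin\theta_k. \tag{8}
$$

Hence $r>1-4/N$ and $|\psi|<\pi/2$ on $S_D$. In particular, $L$ has a single-valued branch near each sphere.

At an equilibrium of $X_0$, all phases are zeros of $f$. This trigonometric polynomial has degree two, so there are three or four clusters. Since three of its zeros are real, so is the fourth. Matching second harmonics gives

$$
f(\varphi)=8r\cos\frac\varphi2\prod_{i=1}^3\sin\frac{\varphi-\varphi_i}{2},\qquad
\frac{\varphi_1+\varphi_2+\varphi_3}{2}\equiv\psi-\alpha\pmod{2\pi}, \tag{9}
$$

where the sign of the prefactor has been fixed by adding $2\pi$ to $\varphi_3$ if necessary.

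A zero-sum perturbation inside a cluster leaves the coefficients of $f$ unchanged to first order. A cluster of $n\ge2$ oscillators at phase $\varphi$ thus has the transversal eigenvalue $f'(\varphi)$, with multiplicity $n-1$. We call this eigenvalue the *exponent* of the cluster.

### Three clusters

A three-cluster point is isolated among the points of $M$ with the same partition. It is therefore an equilibrium of every $X_\varepsilon$.

Let $j$ oscillators have phase $v+u>0$ and let $l=m+1-j$ have phase $v-u<0$. With $w=l-j$, Eq. (7) gives

$$
(m+1)\cos u=m\cos v,\qquad w\sin u=m\sin v,\qquad \tan^2u=\frac{N}{m^2-w^2}.
$$

Let $z_1,z_2,z_3$ be the cluster positions on the unit circle. Averaging the identity $(z-z_1)(z-z_2)(z-z_3)/z=0$ over the oscillators and using $R_1=0$ yields

$$
R_2=-(z_1z_2+z_2z_3+z_3z_1)=e^{iv}(2\cos u-e^{iv}).
$$

Taking $\varphi_{1,2}=v\mp u$ in (9), we find the exponent of $D$:

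$$
\begin{aligned}
\lambda_D&=-2(\cos u+\cos v)\,r\cos(\psi-\alpha-v)\\
&=-\frac{2N\cos^2u}{m^2}\Big[(m-1)\cos\alpha-w\sqrt{\frac{N}{m^2-w^2}}\,\sin\alpha\Big].
\end{aligned}\tag{10}
$$

Cyclops states correspond to $w=\pm(m-1)$. The cluster immediately ahead of the solitary oscillator has exponent $\lambda_+$, and the cluster behind it has exponent $\lambda_-$, where

$$
\lambda_\pm=-\frac{N(N-2)(m-1)}{2m^3}\Big[\cos\alpha\mp\sqrt{\frac{N}{N-2}}\,\sin\alpha\Big]. \tag{11}
$$

For $0\le\alpha<\pi/2$, both $\lambda_-$ and $\lambda_++\lambda_-$ are negative, while $\lambda_+>0$ exactly when $\alpha>\alpha_-$.

The other three-cluster states have $j,l\ge2$, that is, $|w|\le m-3$. The factor $w/\sqrt{m^2-w^2}$ increases with $w$. Consequently, $\lambda_D<0$ at all these states when $\alpha<\alpha_+$. For $N\ge9$, the first exponent to change sign is the one with $w=m-3$, which gives the second formula in (3).

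When $\lambda_D<0$, Eq. (9) shows that $\cos(\varphi_3/2)>0$, so we may take $\varphi_3\in(-\pi,\pi)$. Then $f'(\varphi_1)$ has the sign of $\varphi_3-\varphi_1$, and $f'(\varphi_2)$ has the sign of $\varphi_2-\varphi_3$. At least one of these is positive, so one of the two smaller clusters is unstable.

### Four clusters

Let the remaining clusters have phases $-\pi/2<\varphi_1<\varphi_2<\varphi_3<\pi/2$, and define

$$
\Theta=\psi-\tfrac12(\varphi_1+\varphi_2+\varphi_3).
$$

Appendix A proves two bounds for all such configurations:

$$
|\Theta|<\frac\pi2,\qquad\text{and}\qquad |\Theta|<\alpha_-\ \text{ if the cluster sizes are }(1,m-1,1). \tag{12}
$$

At an equilibrium, (9) requires $\Theta\equiv\alpha\pmod\pi$. For $0\le\alpha<\pi/2$, the first bound gives $\Theta=\alpha$, so (9) holds without shifting $\varphi_3$. The signs of $f'$ at $\varphi_1,\varphi_2,\varphi_3,\pi$ are then $+,-,+,-$.

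Thus $D$ is stable, and the equilibrium has a positive eigenvalue unless both outer clusters are single oscillators. The second bound excludes this exception when $\alpha>\alpha_-$.

There are finitely many such equilibria. For a fixed partition, the solutions of (7) form a closed analytic curve, which is the boundary of a convex planar set in the coordinates $\sin\varphi_i$. On this curve, $\Theta$ is analytic and odd under the reflection $\varphi_i\to-\varphi_i$. It therefore takes the value $\alpha\ne0$ only finitely often.

Finally, (6) and the single-valuedness of $L$ on each sphere imply that every trajectory in $\Sigma$ converges to an equilibrium. We collect these facts.

**Statement 2.** [Cluster states of the network]. *Let $\alpha_-<\alpha<\alpha_+$. The field $X_0$ has finitely many equilibria in $\Sigma$, and every trajectory in $\Sigma$ converges to one of them. Each equilibrium has a positive eigenvalue. At each equilibrium, the exponents of the clusters of size $m$ have a negative sum.*

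## V. Stability of the heteroclinic network

Each hypersurface $\theta_i=\theta_j$ is the fixed set of a transposition, so $X_\varepsilon$ preserves the cyclic order of the phases [16]. After relabeling, we may work in the compact invariant region

$$
K=\{\theta\in M:\ \theta_1\le\dots\le\theta_N\le\theta_1+2\pi\},
$$

with the convention $\theta_{k+N}=\theta_k+2\pi$. Define

$$
W_k=\{k+1,\dots,k+m\},\qquad d_k=\theta_{k+m}-\theta_{k+1},\qquad \Sigma_k=K\cap\{d_k=0\}.
$$

The set $\Sigma\cap K$ is the union of the $N$ links $\Sigma_k$. Each link meets only $\Sigma_{k\pm m}$, so the links form a closed chain. The intersection $\Sigma_k\cap\Sigma_{k+m}$ is the cyclops state $c_k$ with solitary oscillator $k$. At $c_k$, the cluster $W_k$ has exponent $\lambda_+$ and $W_{k+m}$ has exponent $\lambda_-$.

Let $\alpha_-<\alpha<\alpha_+$. The configurations in $\Sigma_{k+m}$ in which $k+1,\dots,k+m-1$ coincide form an invariant arc from $c_k$ to $c_{k+m}$. By (12), $X_0$ has no zeros inside this arc. Its eigenvalues along the arc are $\lambda_+>0$ at $c_k$ and $\lambda_-<0$ at $c_{k+m}$.

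These properties persist for $X_\varepsilon$, so the arc is a heteroclinic orbit $c_k\to c_{k+m}$. Along it, oscillator $k+m$ leaves its cluster and oscillator $k$ joins the remainder. Since $\gcd(m,N)=1$, the $N$ arcs form a single cycle $\Gamma$. By (6) and symmetry, $L$ increases by the same amount $\Delta>0$ along each arc.

To prove attraction, we use the method of average Lyapunov functions [17] with

$$
P=\prod_{k=1}^Nd_k .
$$

Its zero set in $K$ is $\Sigma\cap K$. The field $X_\varepsilon$ is tangent to the regular hypersurface $d_k=0$, and hence

$$
\frac{d}{d\tau}d_k=h_k^\varepsilon d_k,
$$

where $h_k^\varepsilon$ is $C^1$ and converges uniformly to $h_k^0$. Thus $dP/d\tau=h^\varepsilon P$ with $h^\varepsilon=\sum_kh^\varepsilon_k$.

At an equilibrium of $X_0$, $h_k^0$ vanishes if $d_k>0$ and equals the exponent of $W_k$ if $d_k=0$. By Statement 2, $h^0<0$ at every equilibrium in $\Sigma\cap K$. Every trajectory in this set converges to an equilibrium, so it satisfies $\int_0^Th^0\,d\tau<-2$ for some $T\ge1$.

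By compactness and continuous dependence, there are $T_*$ and $\eta>0$ with the following property. For all small $\varepsilon\ge0$, every trajectory in $K$ with $P(0)<\eta$ satisfies $\int_0^Th^\varepsilon\,d\tau<-1$ for some $T\in[1,T_*]$. During this time $P$ grows by at most a bounded factor, and at its end $P(T)<P(0)/e$. Iterating, we obtain

$$
P(\tau)\le Ce^{-c\tau}P(0) \tag{13}
$$

with $C,c>0$ independent of $\varepsilon$. Hence $\Sigma$ is asymptotically stable. So is its image $\Sigma_\varepsilon\subset M_\varepsilon$ in the full phase space.

It remains to examine the edges of the window.

For $0\le\alpha<\alpha_-$, both eigenvalues (11) are negative. Their total multiplicity $2(m-1)=N-3$ equals the dimension of $M$ modulo shifts. The cyclops states are therefore sinks.

For $\alpha_+<\alpha<\pi/2$, the state with $w=m-3$ has $\lambda_D>0$, also for small $\varepsilon$. Near this state $\Sigma$ coincides with $S_D$, and the unstable manifold of the state leaves $S_D$. This rules out Lyapunov stability of $\Sigma$.

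**Statement 3.** [Sharp stability window]. *Assume (2), and let $\varepsilon$ be small.*

1. *If $|\alpha_2|<\alpha_-$, the stationary cyclops states near $M$ are asymptotically stable.*
2. *If $\alpha_-<|\alpha_2|<\alpha_+$, they are saddles joined by heteroclinic cycles of length $N$, and the network $\Sigma_\varepsilon$ containing these cycles is asymptotically stable.*
3. *If $\alpha_+<|\alpha_2|<\pi/2$, the network $\Sigma_\varepsilon$ is not Lyapunov stable.*

## VI. Emerging switching cyclops states

Attraction to $\Sigma$ does not by itself imply switching, since a trajectory might remain near one sphere. We now show that this happens only on a null set. Let $\alpha_-<\alpha<\alpha_+$.

Surround the equilibria $e\in\Sigma$ of $X_0$ by disjoint coordinate balls $B_e$ of small radius $\rho$, on each of which $L$ varies by less than $\Delta/8$. Let $V_D$ be the union of a thin closed neighborhood of $S_D$ and the balls centered on $S_D$. We choose these sets so that:

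- different sets $V_D$ overlap only in the balls around cyclops states;
- $L$ has a bounded single-valued branch on each $V_D$;
- the union $V=\bigcup_DV_D$ lies in $\{r>1-4/N\}$ and in the basin of $\Sigma$ for $X_0$.

The last property ensures that $V$ contains no other equilibria of $X_0$. The first three steps below apply to any field $Y$ that is sufficiently $C^1$-close to $X_0$, whether or not it is symmetric.

*Step 1: almost no trajectory stays in one ball.* Split the coordinates at $e$ as $(\xi,\zeta)$, where $\xi$ corresponds to the eigenvalues with positive real part. This component is nontrivial by Statement 2. In suitable norms, the linearization expands $|\xi|$ at a rate of at least $4\kappa_0>0$ and expands $|\zeta|$ at a rate of at most $\kappa_0$.

For small $\rho$, the difference of two $Y$-trajectories in $B_e$ obeys these bounds up to an error $\tfrac12\kappa_0(|\xi|+|\zeta|)$. The cone $|\xi|\ge|\zeta|$ is then forward invariant, and $|\xi|$ grows exponentially in it. Two distinct trajectories that stay in $B_e$ forever cannot differ by a vector in this cone.

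Their initial points therefore lie on a Lipschitz graph over $\zeta$, which has measure zero. Taking preimages at integer times shows that the trajectories eventually confined to one ball form a null set.

*Step 2: along any other trajectory in $V$, $L\to+\infty$.* By (6), crossing the shell between the radii $\rho/2$ and $\rho$ raises $L$ by at least some $g\in(0,\Delta/2)$, uniformly for $Y$ near $X_0$. Choose concentric balls $B'_e$, of radius less than $\rho/2$, on which $L$ varies by less than $g/2$. For $Y$ close enough to $X_0$, the rate $dL/d\tau$ has a positive lower bound on $V\setminus\bigcup_eB_e'$.

During one stay in $B_e$, the net loss of $L$ between the first and last moments in $B_e'$ is less than $g/2$. The subsequent exit from $B_e$ gains at least $g$. Hence $L\to+\infty$, whether the trajectory visits the smaller balls finitely or infinitely often. Moreover, $L$ never falls more than $g/2$ below an earlier value.

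*Step 3: such a trajectory switches forever.* Between visits to cyclops balls, it lies in a single set $V_D$. If it eventually visited at most one cyclops ball, then $L$ would remain bounded. By Step 2, it must pass infinitely often from one cyclops ball to a different one.

*Step 4: the order of the visits.* Now take $Y=X_\varepsilon$ and a trajectory in $K$ that converges to $\Sigma$. At late times, it can move from the ball around $c_k$ only along a link, to the ball around $c_{k+m}$ or $c_{k-m}$. The second move would lower $L$ by more than $3\Delta/4$, contrary to Step 2.

The itinerary is therefore $c_k,c_{k+m},c_{k+2m},\dots$, with consecutive visits to the same ball counted once. The distance to the chain tends to zero, and adjacent links meet at a single point. Hence every $c_k$ is a limit point of the trajectory.

*Step 5: residence times.* Each visit to $c_k$ includes a stay in its ball that begins near $\Sigma_k$, at some time $\tau_n$, and ends near $\Sigma_{k+m}$. At the beginning, all $d_l$ with $l\ne k$ are bounded below, so (13) gives $d_k\le C'e^{-c\tau_n}$. At the end, $d_k$ is bounded below.

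Since $|h_k^\varepsilon|\le H$ for a constant $H$, the stay lasts at least $c\tau_n/H-C''$. For large $n$, this exceeds $\kappa\tau_n$ with $\kappa=c/(2H)$.

The base-point map of Sec. III transfers these conclusions to the system (1). It is a submersion, so preimages of null sets are null. This establishes our main result.

**Statement 4.** [Attracting switching cyclops states]. *Let $N=2m+1\ge5$, assume (2), and let $\alpha_-<|\alpha_2|<\alpha_+$. For all sufficiently small $\varepsilon>0$, the network $\Sigma_\varepsilon$ has an open basin of attraction in the full phase space of (1). Almost every solution in this basin is a switching cyclops state with the following properties.*

1. *Its limit set contains $N$ stationary cyclops states, one for each choice of the solitary oscillator.*
2. *After relabeling the oscillators, it eventually visits these states in the periodic order $k\to k+m\pmod N$ of the solitary index.*
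3. *For large $n$, the $n$th visit includes a stay that begins at a time $t_n$ and lasts at least $\kappa t_n$, where $\kappa>0$ does not depend on $\varepsilon$. In particular, $t_{n+1}\ge(1+\kappa)t_n$.*

The net effect of each switch is the exchange seen in Ref. [4]. One might expect the trajectory to approach the cycle $\Gamma$, along which the other $m-1$ members of the unstable cluster stay together. For $m\ge3$, this is impossible.

Suppose that a trajectory with distinct phases converges to $\Gamma$. It cannot converge to $c_k$, because $d_k>0$ and $h_k^\varepsilon>0$ near that point. It therefore follows the cycle forever. Consider the first and last gaps of $W_k$:

$$
g_1=\theta_{k+2}-\theta_{k+1},\qquad g_2=\theta_{k+m}-\theta_{k+m-1}.
$$

On the arc that enters $c_{k-m}$, we have $g_1>0$ and $g_2=0$. On the arc that leaves $c_k$, we have $g_1=0$ and $g_2>0$. Over successive circuits, $g_1/g_2$ thus tends to infinity at the entrance to the first ball and to zero at the exit from the second.

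The logarithmic growth rates of the two gaps are $C^1$ functions, and by symmetry they coincide on $\Sigma_k$. Therefore

$$
\Big|\frac{d}{d\tau}\ln\frac{g_1}{g_2}\Big|\le C\,d_k .
$$

The width $d_k$ decays exponentially in the first ball and grows exponentially in the second, and the transit between them takes a bounded time. Its integral over the passage is thus uniformly bounded. So is the change of $\ln(g_1/g_2)$, which is a contradiction.

**Statement 5.** [The direct cycle does not attract]. *Under the assumptions of Statement 4 with $N\ge7$, no trajectory on $M_\varepsilon$ with pairwise distinct phases converges to $\Gamma$.*

## VII. Persistence of switching cyclops states

Replace $\omega$ in (1) by $\omega_k=\omega+\varepsilon\nu_k$. We treat the detunings $\varepsilon\nu_k$ as additional small parameters in Sec. III. Modulo common rotation, the slow field becomes

$$
Y=X_0+\Pi\nu+O(\varepsilon)\quad\text{in }C^1.
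$$

Since $\Sigma$ is a compact asymptotically stable set of $X_0$, it has a neighborhood whose forward trajectories remain in $V$ for every field sufficiently close to $X_0$. Steps 1–3 of Sec. VI did not use symmetry, so they apply to $Y$.

**Statement 6.** [Persistence under detuning]. *Under the assumptions of Statement 4, for every small $\rho>0$ there are $\varepsilon_0,\nu_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $\max_k|\omega_k-\omega|\le\nu_0\varepsilon$, then almost every solution from a nonempty open set of initial conditions passes infinitely often between the $\rho$-neighborhoods of different cyclops configurations. In particular, it never phase locks.*

For identical oscillators, the proofs of Statements 3–5 use only the equivariance of $X_\varepsilon$ and its $C^2$-closeness to $X_0$. These statements therefore remain valid if finitely many further harmonics are added with amplitudes that are sufficiently small multiples of $\varepsilon$.

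## VIII. Conclusions

The switching scenario observed in Ref. [4] holds as a theorem for every odd $N\ge5$ when the second harmonic is weak. Its onset is at $\tan|\alpha_2|=\sqrt{(N-2)/N}$, independently of the inertia and of the first phase lag within the range (2). Above this threshold, the multivalued potential (5) forces typical nearby trajectories around a closed chain of cyclops states, and the identity $\lambda_++\lambda_-<0$ makes the chain attracting at its joints.

The result has three limitations.

- It is perturbative, and we have not estimated $\varepsilon_0$.
- It gives an open basin and does not assert global attraction.
- Condition (2) keeps the unperturbed splay states on the stable side of the Andronov–Hopf boundary. For $\mu=1$ and $\alpha_1=1.7$ it requires $N\ge29$, so the $N=11$ examples plotted in Ref. [4] for these values are not covered.

Extending the argument to switching between breathing states, and identifying the attractor for $|\alpha_2|>\alpha_+$, are natural next problems.

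## Appendix A: Bounds for four-cluster configurations

We prove the two inequalities in (12). Put $s=\varphi_1+\varphi_2+\varphi_3$.

*The general bound.* Let $Q^2=\sum\delta_k^2$. The inequality $\sin^2\theta_k\le2\delta_k$, the Cauchy–Schwarz inequality, and (7) give

$$
\Big|\sum\delta_k\sin\theta_k\Big|\le\sqrt2\sum\delta_k^{3/2}\le\sqrt2\,Q .
$$

By (8),

$$
|\tan\psi|\le\frac{2\sqrt2\,Q}{N-4+2Q^2}\le\frac1{\sqrt{N-4}}.
$$

For $N\ge7$, this gives $|\psi|\le\pi/6$. By (7), $\varphi_1<0<\varphi_3$ and $\cos\varphi_2+\cos\varphi_3\ge1$. Concavity of the cosine on $(-\pi/2,\pi/2)$ yields $\varphi_2+\varphi_3\le2\pi/3$, so $s<2\pi/3$. Similarly, $s>-2\pi/3$. Hence $|\Theta|<\pi/6+\pi/3=\pi/2$.

For $N=5$, we have $|\psi|\le\pi/4$. All three clusters are single oscillators, so $s=\sum_i(\varphi_i-\sin\varphi_i)$. At most two terms have the same sign, and each is smaller than $\pi/2-1$ in modulus. Thus $|s|<\pi-2<\pi/2$, and again $|\Theta|<\pi/2$.

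*Cluster sizes $(1,m-1,1)$.* Put $p=m-1$ and $n=2m-1$, and define $\beta,\sigma,y,\chi$ by

$$
\varphi_2=2\beta,\qquad \frac{\varphi_1+\varphi_3}{2}=\beta-\sigma,\qquad y=2\cos\frac{\varphi_3-\varphi_1}{2},\qquad \chi=y^2-1 .
$$

The constraint $m=pe^{2i\beta}+ye^{i(\beta-\sigma)}$ is equivalent to

$$
\cos\beta=y\cos\sigma,\qquad n\sin\beta=y\sin\sigma. \tag{A1}
$$

Since $n^2-1=4mp$, it follows that

$$
\chi=4mp\sin^2\beta\ge0,\qquad \tan^2\sigma=\frac{n^2\chi}{4mp-\chi}.
$$

The ordering $\varphi_1<\varphi_2<\varphi_3$ implies $\cos(\beta+\sigma)>y/2$. Taking the squared modulus of the constraint, we get

$$
m^2=p^2+y^2+2py\cos(\beta+\sigma)>p^2+my^2,
$$

so $\chi<p/m$.

Next, $s/2=2\beta-\sigma$ and $e^{2i\varphi_1}+e^{2i\varphi_3}=(y^2-2)e^{2i(\beta-\sigma)}$. Using (A1), we obtain

$$
\begin{aligned}
Nre^{i\Theta}&=e^{i\sigma}(n\cos2\beta-i\sin2\beta)+(y^2-2)e^{-i\sigma}\\
&=(2p+\chi)\cos\sigma+i\,\frac Nn(2p-\chi)\sin\sigma .
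\end{aligned}
$$

Therefore

$$
\tan^2\Theta=G(\chi):=\frac{N^2\chi\,(2p-\chi)^2}{(2p+\chi)^2(4mp-\chi)} .
$$

For $0<\chi\le p/m$, the logarithmic derivative

$$
\frac{G'}{G}=\frac{4mp}{\chi(4mp-\chi)}-\frac{8p}{4p^2-\chi^2}
$$

has the sign of $4mp^2-8mp\chi-(m-2)\chi^2$. This polynomial is strictly decreasing for $\chi\ge0$, and at $\chi=p/m$ it equals $(m-2)p^2(4-m^{-2})\ge0$. Hence $G$ is strictly increasing on $[0,p/m]$, and

$$
\tan^2\Theta<G(p/m)=\frac{2m-1}{2m+1}=\tan^2\alpha_- .
$$

Together with $|\Theta|<\pi/2$, this proves the second bound in (12).
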